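\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\env}{env}

\title[Linear edge-connectivity and bounded-degree trees]
{Decomposing regular graphs of linear edge-connectivity\\ into trees of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bar\'at and Thomassen conjectured, and Bensmail, Harutyunyan, Le, Merker and Thomass\'e proved, that a tree $T$ with $m$ edges decomposes every graph whose size is divisible by $m$ and whose edge-connectivity is large enough. We prove that edge-connectivity linear in $m$ suffices when $T$ has bounded degree and the graph is regular, or has maximum degree at most a constant times its minimum degree. No assumption is made on the girth or the order of the graph. The bound is best possible up to the constant factor.
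\end{abstract}

\maketitle

\section{Introduction}

For a tree $T$, a \emph{$T$-decomposition} of a graph $G$ is a partition of $E(G)$ into sets that form copies of $T$. If $T$ has at least three edges, it is NP-complete to decide whether one exists~\cite{DT}, so one looks for sufficient conditions. Bar\'at and Thomassen~\cite{BT} conjectured in 2006 that high edge-connectivity is such a condition. Their conjecture was confirmed for several families of trees, among them stars and certain bistars by Thomassen~\cite{Th12,Th13}, and the path of length five and then all paths by Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW5,BMOW}. It is now a theorem.

\begin{theorem}[Bensmail--Harutyunyan--Le--Merker--Thomass\'e~\cite{BHLMT}]\label{thm:BT}
For every tree $T$ with $m$ edges there is a number $k_T$ such that every $k_T$-edge-connected graph of size divisible by $m$ has a $T$-decomposition.
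\end{theorem}

It remains to find out how much connectivity is needed. The bound in~\cite{BHLMT} is superexponential in $m$. Hasanvand~\cite{Ha} showed that edge-connectivity $O(m)$ is enough if the minimum degree is at least $2^{O(m)}$, or if the girth exceeds the diameter of $T$. For paths, edge-connectivity $3$ is enough once the minimum degree is large~\cite{KT}. For stars the answer is linear in $m$~\cite{LTWZ,Ja}. For other trees, the obstacle to a linear bound is to prevent the copies from running into themselves in a graph that has short cycles and degree only $O(m)$.

This obstacle is already present in regular graphs, for which a linear bound is predicted by the following conjecture.

\begin{conjecture}[Graham--H\"aggkvist~\cite{Hag}]\label{conj:GH}
If $T$ is a tree with $m$ edges, then every $2m$-regular graph has a $T$-decomposition.
\end{conjecture}

The case of the complete graph is Ringel's conjecture. For large $m$, it was proved for trees of bounded degree in~\cite{JKKO} and for all trees in~\cite{MPS,KS}. These proofs use the density of the host graph.

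In this paper we obtain a linear bound for all trees of bounded degree, in almost regular graphs of any density and any girth.

\begin{theorem}\label{thm:main}
For all natural numbers $\Delta$ and $K$ there is a constant $C$ with the following property. Let $T$ be a tree with $m$ edges and maximum degree at most $\Delta$. Let $G$ be a $Cm$-edge-connected graph whose maximum degree is at most $K$ times its minimum degree. If $m$ divides $|E(G)|$, then $G$ has a $T$-decomposition.
\end{theorem}

The order of magnitude is optimal for every tree. Indeed, take $K_m$ if $m$ is odd, and $K_m$ minus a perfect matching if $m$ is even. This graph is regular and $(m-2)$-edge-connected, its size is divisible by $m$, and it has too few vertices to contain $T$.

Theorem~\ref{thm:main} gives Conjecture~\ref{conj:GH} up to a constant factor for bounded-degree trees and well-connected graphs. Since the edge-connectivity of a connected vertex-transitive graph equals its degree~\cite{Ma71}, we also get the following.

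\begin{corollary}
For every $\Delta$ there is $C$ such that every tree with $m$ edges and maximum degree at most $\Delta$ decomposes every connected vertex-transitive graph of degree at least $Cm$ and size divisible by $m$.
\end{corollary}

We do not prove that $k_T=O(m)$ for all trees and all graphs. Section~\ref{sec:concluding} explains where the two degree hypotheses are used.

As in~\cite{BMOW5,Me,BHLMT}, we assign the edges of $G$ to the edges of $T$ in a balanced way, and assemble the copies by matchings at the vertices of $G$. We correct degrees modulo small numbers by combining liftings with modular orientations, following~\cite{Th13} and~\cite[Lemma~4.1]{Me}. The use of random matchings comes from~\cite{BHLMT}.

When the degree is $Cm$, an even assignment offers only about $C$ choices in each matching, and all of them may be forbidden. We overcome this with two new ideas. First, each vertex in one colour class of $T$ is sent mostly to a sparse set of \emph{hubs}, where the matchings are large. Second, the hubs and their edges are revealed gradually, along a recursive partition of $T$, so that they are random with respect to the parts of the copies that are already built. All random choices are local, which makes the bound independent of the order of $G$.

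Section~\ref{sec:aux} collects the tools. In Section~\ref{sec:hubs} we partition the tree, orient the graph and define the hubs. We build the copies in Section~\ref{sec:main}, and close with some remarks in Section~\ref{sec:concluding}.

\section{Notation and auxiliary results}\label{sec:aux}

Graphs are finite and simple; multigraphs may have parallel edges. A directed edge $ab$ has \emph{tail} $a$ and \emph{head} $b$. We write $x=y\pm z$ for $|x-y|\le z$.

\subsection{Vertex splittings and edge liftings}

To \emph{split} a vertex is to replace it by new vertices, among which its edges are distributed. To \emph{lift} a pair of edges $uv,vw$ is to replace them by an edge $uw$.

\begin{theorem}[Nash-Williams~\cite{NW85}]\label{thm:detach}
Let $H$ be a $2k$-edge-connected graph, and write the degree of each vertex as a sum of integers that are at least $2k$. Then the vertices can be split into vertices of these degrees so that the result is $2k$-edge-connected.
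\end{theorem}

\begin{theorem}[Mader~\cite{Ma78}]\label{thm:lift}
Let $v$ be a vertex of a $k$-edge-connected Eulerian multigraph with at least three vertices. The edges at $v$ can be paired so that lifting all the pairs and deleting $v$ leaves a $k$-edge-connected multigraph.
\end{theorem}

The next lemma lists two standard consequences of K\"onig's theorem and of the integrality of flows (see~\cite{Sch}).

\begin{lemma}\label{lem:round}
Let $H$ be a bipartite multigraph.
\begin{enumerate}[label=(\alph*)]
\item For every $q$, the edges of $H$ can be coloured with $q$ colours so that each vertex $v$ meets $\lfloor d(v)/q\rfloor$ or $\lceil d(v)/q\rceil$ edges of each colour.
\item Given edge weights in $[0,1]$, there is a subgraph in which the degree of each vertex is the floor or the ceiling of its weighted degree.
\end{enumerate}
\end{lemma}

We apply this lemma to directed graphs by regarding tails and heads as the two vertex classes.

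\subsection{Spanning trees and orientations}

\begin{theorem}[Nash-Williams~\cite{NW61}; Tutte~\cite{Tu}]\label{thm:trees}
Every $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}[Lov\'asz--Thomassen--Wu--Zhang~\cite{LTWZ}]\label{thm:orient}
Let $H$ be a $(3q-2)$-edge-connected multigraph, and let $f\colon V(H)\to\mathbb Z$ satisfy $\sum_vf(v)\equiv|E(H)|\pmod q$. Then $H$ has an orientation in which each vertex $v$ has outdegree congruent to $f(v)$ modulo $q$.
\end{theorem}

\begin{theorem}[Aharoni--Berger~\cite{AB}; see~\cite{ABS}]\label{thm:AB}
If a matroid has $2d$ disjoint bases, where $d\ge1$, then for every graph of maximum degree at most $d$ on its ground set, some base is an independent set of the graph.
\end{theorem}

\begin{lemma}\label{lem:tags}
Let $H$ be a multigraph with $k\ge16$ edge-disjoint spanning trees. Suppose that each edge carries at most three tags, and that each tag occurs on at most $rk$ edges. Then $H$ has $\lfloor k/8\rfloor$ edge-disjoint spanning trees, in each of which each tag occurs at most $16r+1$ times.
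\end{lemma}

\begin{proof}
Let $j=\lfloor k/8\rfloor\ge k/16$. For each tag, divide the edges that carry it into at most $16r+1$ groups of size at most $j$. The direct sum of $j$ copies of the cycle matroid of $H$ has ground set $E(H)\times\{1,\dots,j\}$ and has $k$ disjoint bases. Join distinct elements $(e,i)$ and $(e',i')$ if $e=e'$, or if $i=i'$ and $e,e'$ lie in a common group. This graph has maximum degree less than $4j\le k/2$, and the base given by Theorem~\ref{thm:AB} consists of the required trees.
\end{proof}

\subsection{Random choices}

Let $D$ be large. We call an event \emph{unlikely} if its probability is at most $\exp(-\Omega(\log^2D))$. We use two standard facts (see~\cite{AS}).

\emph{McDiarmid's inequality.} Suppose that a function of independent random variables changes by at most $\ell_i$ when the $i$th variable is changed. Then it is unlikely to differ from its mean by more than $(\sum_i\ell_i^2)^{1/2}\log D$.

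\emph{The Local Lemma.} Suppose that each of finitely many unlikely events is determined by at most $D^{O(1)}$ of some independent variables, and that each variable is used by at most $D^{O(1)}$ events. Then some outcome avoids all the events.

\begin{lemma}\label{lem:matching}
Consider disjoint bipartite graphs, each with two classes of equal size at least $M_0\ge10j$, in which every vertex is adjacent to at least nine tenths of the other class. Choose a uniformly random perfect matching in each graph, independently. For any set $W$ of edges, the probability that at least $8|W|/M_0+2j$ edges of $W$ are chosen is at most $4^{-j}$.
\end{lemma}

\begin{proof}
Perfect matchings exist by Hall's theorem. Take one of the graphs, with classes of size $M$, and condition on the presence of fewer than $j$ specified edges. Let $xy$ be a further edge. A matching that contains $xy$ has at least $M-j-M/5\ge M/2$ other unspecified edges $x'y'$ such that $xy'$ and $x'y$ are edges of the graph. Exchanging $xy,x'y'$ for $xy',x'y$ gives a matching from which the original one can be recovered. So $xy$ has conditional probability at most $2/M_0$.

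Let $Z$ be the number of chosen edges of $W$, and let $z=2|W|/M_0$. It follows that $\mathbb E\binom Zj\le z^j/j!$. If $Z\ge4z+2j$, then $\binom Zj\ge(4z+j)^j/j!$. Markov's inequality completes the proof.
\end{proof}

\section{Switches and hub graphs}\label{sec:hubs}

From now on $T$ and $G$ are as in Theorem~\ref{thm:main}, and $V=V(G)$. \emph{The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\Delta$ and $K$.} We take for $C$ a multiple of $4$ that is large in terms of $\Delta$ and $K$, and we assume that $m$ is large in terms of $\Delta$, $K$ and $C$. The finitely many remaining trees are covered by Theorem~\ref{thm:BT}, after enlarging the constant. Let $D\ge Cm$ be the minimum degree of $G$, and put
\[
\eps=1/C,\qquad \gamma=\sqrt\eps,\qquad c=D/m,\qquad n=\lceil\eps c\rceil,\qquad \xi=D^{-1/25}.
\]
Thus $c\ge1/\eps$ and $n=\Theta(\eps c)$.

\subsection{Parts of the tree}\label{sub:parts}

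Let $A$ and $B$ be the colour classes of $T$, named so that $B$ contains a leaf $t^*$. Root $T$ at a vertex $s_0\in A$. We call the vertices of $B$ \emph{roles}. If $d_t$ denotes the degree of $t$, then $\sum_{t\in B}d_t=m$. Let $T'$ be the tree on $A$, rooted at $s_0$, in which the children of a vertex are its grandchildren in $T$. Unless we mention $T'$, the words parent and child refer to $T$.

For a subtree $\nu$ of $T'$, let $s_\nu$ be its top vertex. The \emph{roles of $\nu$} are the children of its vertices, and its \emph{top roles} are the children of $s_\nu$. Its \emph{weight} $w_\nu$ is the sum of $d_t$ over its roles.

We define \emph{parts} recursively, starting with $T'$. A part of weight at most $m^{1/10}$ is a \emph{block}. Any other part $\mu$ is divided into a \emph{first part} $\mu_1$, which contains $s_\mu$, and a \emph{second part} $\mu_2$. We require that the top of $\mu_2$ has even depth in $T'$, and that both parts have weight at least $\eta w_\mu$, where $\eta=1/(4\Delta^4)$.

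To find such a division, take a deepest vertex of even depth whose subtree in $\mu$ has weight more than $w_\mu/2$. It has at most $\Delta^4$ grandchildren in $T'$. Their subtrees in $\mu$ have total weight at least $w_\mu/2-O(1)$, and each has weight at most $w_\mu/2$. Let $\mu_2$ be the heaviest of them.

We shall process $\mu$ by processing first $\mu_1$ and then $\mu_2$. While $\mu_1$ is being processed, we call $\mu_2$ \emph{pending}. This orders the blocks. Order the roles block by block, and then move $t^*$ to the end. Let $t^-$ denote the predecessor of $t$ in this order.

Each part $\nu$ receives a number $p_\nu$, starting with $p_{T'}=1$. If $p_\mu\ge(w_\mu/m)^{1/100}$, we call the division of $\mu$ an \emph{edge division} and put $p_{\mu_i}=p_\mu w_{\mu_i}/w_\mu$. Otherwise we call it a \emph{hub division} and put $p_{\mu_i}=p_\mu$. By induction, $p_\nu/(w_\nu/m)^{1/100}$ stays between $\eta$ and $1/\eta$. Put
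\[
\alpha_\nu=cw_\nu,\qquad\beta_\nu=Dp_\nu .
\]
Since $w_\nu\ge\eta m^{1/10}$ and $m\le D$, we have
\begin{equation}\label{eq:sizes}
\alpha_\nu=\Omega(D^{1/10}),\qquad p_\nu=\Omega(D^{-1/100}),\qquad\alpha_\nu=O(\beta_\nu),\qquad w_\nu\le\eps\alpha_\nu .
\end{equation}
Weights decrease geometrically along a chain of nested parts, so such a chain has length $O(\log m)$. The error $\xi\log m$ is negligible compared with $\eps$ and with every $p_\nu$.

\subsection{Ports and switches}

We shall orient $G$, give each vertex several \emph{ports}, and attach each edge to a port of its head. A \emph{switch} is a pair of edges with a common tail. Each role $t\ne t^*$ will have a set $\Sigma_t$ of switches; one edge of each will be used by $t$, and the other by the next role. Each role $t$ will also have a set $F_t$ of single edges. The \emph{items} of $t$ are the members of $\Sigma_t$, $\Sigma_{t^-}$ and $F_t$, where undefined sets are taken to be empty.

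\begin{lemma}\label{lem:switches}
After deleting some edge-disjoint copies of $T$, we can orient $G$, give each vertex $\Theta(n)$ ports, and partition the edges into the switches, the sets $F_t$, a set $J$ of \emph{spare edges} and a set $R$ of \emph{hub edges}, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each vertex $a$ has outdegree $c(a)m$, where $c(a)=\Theta(c)$ is an integer.
\item For some $L=O(n)$, each vertex is the tail of exactly $Ld_t$ items of each role $t$. The edges of the items are attached to ports, and each port meets $O(1)$ items of each role.
\item In $J$, every outdegree is $nm$ and every indegree is $O(nm)$. In $R$, all outdegrees and indegrees are $\Theta(D)$.
\item Let $t\ne t^*$, and let $Z$ be a set of edges outside the switches of $\Sigma_t$, attached to ports. Suppose that each vertex $a$ is the tail of exactly $c(a)d_t$ members of $Z\cup\Sigma_t$. Then one edge of each switch in $\Sigma_t$ can be added to $Z$ so that the number of edges at every port is divisible by $d_t$.
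\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=Cm$, and let $(X,Y)$ be a maximum cut of $G$. Its edges form a graph $H$ that contains at least half of every cut of $G$. By Theorem~\ref{thm:detach}, we can split the vertices of $H$ into vertices of degree in $[k/2,k)$, keeping the graph $(k/2)$-edge-connected. These new vertices are the ports, and each vertex has $\Theta(n)$ of them. By Theorem~\ref{thm:trees}, the split graph has three disjoint groups of $\lfloor k/12\rfloor$ edge-disjoint spanning trees.

In the union of the first group, make all degrees even by deleting some edges of one tree. Then remove the ports of $X$ one by one, using Theorem~\ref{thm:lift}. We obtain a multigraph on the ports of $Y$ with at least $k/30$ edge-disjoint spanning trees. Each of its edges comes from two edges at a port of $X$. We regard these two edges as a switch, and tag it with this port and with its two ends. Lemma~\ref{lem:tags} gives $3m$ trees, in each of which every tag occurs $O(1)$ times. For each $t\ne t^*$, put the switches of $3d_t$ of these trees into $\Sigma_t$. Do the same with the second group, exchanging $X$ and $Y$.

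Applied to the third group, Lemma~\ref{lem:tags} gives $3m$ spanning trees of maximum degree $O(1)$. They form a $3m$-edge-connected spanning subgraph $W$ of $G$. So far we have used $O(nm)=O(\eps D)$ edges at each vertex.

Suppose that at least $3m$ edges of $G$ lie outside $H$. For each $t\ne t^*$, take $3d_t$ of them, and pair each with an unused edge of $H$ at one of its ends. Add these switches to $\Sigma_t$, with arbitrary ports. If fewer than $3m$ edges lie outside $H$, we instead cover them by at most $3m$ edge-disjoint copies of $T$ made of unused edges, and delete these copies. This can be done greedily, as the unused degrees stay above $m$. In this second case $G$ becomes bipartite.

Direct each switch away from the common end of its edges. Orient the other edges outside $W$ so that, among them, indegrees and outdegrees differ by at most one. Finally, orient $W$ by Theorem~\ref{thm:orient} so that all outdegrees in $G$ are divisible by $m$. This gives (i), and all indegrees and outdegrees are at least $D/2-O(\eps D)$.

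Let $L=O(n)$ bound the number of switches in $\Sigma_t\cup\Sigma_{t^-}$ with a given tail. Apply Lemma~\ref{lem:round}(b) to the edges outside the switches, with equal weights on the edges leaving each vertex. We get a subgraph with all outdegrees $Lm$ and all indegrees $O(Lm)$. Colour it with $m$ colours by Lemma~\ref{lem:round}(a), and give $d_t$ colours to each role $t$. From the edges of these colours, put into $F_t$ as many as (ii) requires at each tail, and spread them evenly over the ports of each head. Next, choose $J$ among the remaining edges, again by Lemma~\ref{lem:round}(b), and let $R$ be the rest. This gives (ii) and (iii).

For (iv), regard each switch of $\Sigma_t$ as an edge between the two ports that it meets. Choosing one edge of each switch amounts to orienting this multigraph. In the first case above, the multigraph is $3d_t$-edge-connected, and the total number of edges at the ports will be $d_t\sum_ac(a)$. In the second case it has two $3d_t$-edge-connected components, whose totals will be $d_t\sum_{a\in X}c(a)$ and $d_t\sum_{a\in Y}c(a)$. In both cases Theorem~\ref{thm:orient} applies.
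\end{proof}

We attach every hub edge to the first port of its head. Each vertex has outdegree $(c(a)-L-n)m$ in $R$, because each switch has two edges and is an item of two roles.

Let $\Gamma=O(1)$ be a constant, specified in Lemma~\ref{lem:fill}. By a random choice and the Local Lemma, we colour $V$ with $\Gamma$ colours so that every vertex has $\Omega(D)$ out-neighbours of each colour in $R$.

\subsection{Hub graphs}

Each part $\nu$ will receive a set $U_\nu\subseteq V$ of \emph{hubs}, a set $R_\nu\subseteq R$ of edges with heads in $U_\nu$, and a set $J_\nu\subseteq J$. We write $N^+_\nu(a)$ and $N^-_\nu(b)$ for out- and in-neighbourhoods in $R_\nu$. For $T'$ these sets are $V$, $R$ and $J$.

When the process reaches a part $\mu$ that is not a block, we divide its hub edges at random. Let $\theta_i=w_{\mu_i}/w_\mu$. In a hub division, each hub goes independently to $\mu_i$ with probability $\theta_i$, together with all its edges. In an edge division, both parts keep all the hubs, and each edge goes independently to $\mu_i$ with probability $\theta_i$.

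The next lemma says that this preserves any polynomial number of local statistics. In it we omit the subscript $\mu$ and write $i$ for $\mu_i$.

\begin{lemma}\label{lem:divide}
Suppose that in $R_\mu$ all outdegrees are $O(\alpha)$ and all indegrees are $O(\beta)$. For each vertex, fix at most $D^{O(1)}$ \emph{tests}, which are sets $S\subseteq V$ or functions $f\colon V\to[0,O(1)]$. There is a division such that the following hold for all $i,j\in\{1,2\}$, all $a\in V$, all distinct $b,b'\in U_i$, and all tests fixed for $a$ or $b$, respectively:
\begin{align}
\frac{|S\cap N_i^+(a)|}{\alpha_i}&=\frac{|S\cap N^+(a)|}{\alpha}\pm\xi,\label{eq:a}\\
\frac1{\beta_i}\sum_{v\in N_i^-(b)}f(v)&=\frac1\beta\sum_{v\in N^-(b)}f(v)\pm\xi,\label{eq:b}\\
\frac1{\beta_i\alpha_j}\sum_{v\in N_i^-(b)}|S\cap N_j^+(v)|&\le\frac1{\beta\alpha}\sum_{v\in N^-(b)}|S\cap N^+(v)|+\xi,\label{eq:c}\\
\frac{|N_i^-(b)\cap N_i^-(b')|}{\beta_i}&\le\frac{p_i}p\cdot\frac{|N^-(b)\cap N^-(b')|}\beta+\xi.\label{eq:d}
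\end{align}
\end{lemma}

\begin{proof}
In a hub division, \eqref{eq:b} and \eqref{eq:d} are trivial. For \eqref{eq:c} we then condition on $b\in U_i$. In both kinds of division, the element $b$ of $S$ contributes only $O(1/\alpha)$ to the left side of \eqref{eq:c}, and we discard it.

Now the mean of each left side is the corresponding right side without $\xi$. In each case the sum of the squared differences in McDiarmid's inequality is $O(1/\alpha)$. For \eqref{eq:c}, in a hub division each hub changes the sum by $O(\beta)$, and these changes add up to $O(\alpha\beta)$. In an edge division, $O(\beta)$ edges change it by $O(\alpha)$ each, and $O(\alpha\beta)$ edges change it by at most one. The other three cases are sums of independent bounded terms.

By \eqref{eq:sizes}, $\alpha^{-1/2}\log D$ is much smaller than $\xi$, so each failure is unlikely. We need \eqref{eq:d} only for hubs with a common in-neighbour. Hence all the events are local, and the Local Lemma applies.
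\end{proof}

We always include among the tests the set $V$, the colour classes and the constant function $1$. By induction, every part $\nu$ then has the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item $|N^+_\nu(a)|=(c(a)-L-n)w_\nu\pm O(\xi\log m)\alpha_\nu$ for every $a\in V$, and $N^+_\nu(a)$ contains $\Omega(\alpha_\nu)$ vertices of each colour.
\item $|N^-_\nu(b)|=\Theta(\beta_\nu)$ and $|N^-_\nu(b)\cap N^-_\nu(b')|=O(p_\nu\beta_\nu)$ for all distinct $b,b'\in U_\nu$.
\end{enumerate}

The spare edges make the outdegrees exact. We want $a$ to have outdegree
\begin{equation}\label{eq:spare}
j_\nu(a)=(c(a)-L)w_\nu-|N^+_\nu(a)|=\bigl(1\pm O(\eps^{-1}\xi\log m)\bigr)nw_\nu
\end{equation}
in $J_\nu$. Note that $j_\mu=j_{\mu_1}+j_{\mu_2}$. So we choose $J_{\mu_1}\subseteq J_\mu$ by Lemma~\ref{lem:round}(b), with weight $j_{\mu_1}(a)/j_\mu(a)$ on each edge leaving $a$, and let $J_{\mu_2}$ be its complement. In $J_{\mu_i}$, each indegree is at most $\theta_i(1+O(\eps^{-1}\xi\log m))$ times its value in $J_\mu$, plus one. Hence all indegrees in $J_\nu$ are $O(nw_\nu)$.

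\section{Proof of the Main Theorem}\label{sec:main}

We first describe a procedure that decomposes $G$ into homomorphic copies of $T$. We then give three rules that make all the copies injective, and show that the rules can be obeyed.

\subsection{Seats and bundles}

A \emph{seat} is a triple $(a,s,i)$ with $a\in V$, $s\in A$ and $1\le i\le c(a)$. We say that it lies \emph{at} $a$ and has \emph{type} $s$ and \emph{index} $i$. A \emph{bundle} is a triple $(a,t,i)$ with $t\in B$ and $a,i$ as before; it will receive $d_t$ edges with tail $a$. For a neighbour $s$ of $t$, the \emph{$s$-seat} of this bundle, and of each edge in it, is $(a,s,i)$. The bundles \emph{below} the seat $(a,s,i)$ are the bundles $(a,t,i)$ with $t$ a child of $s$. The \emph{top seats} of a part $\nu$ are the seats of type $s_\nu$.

Choose sets $I_t$ of $O(n)$ indices, large enough for the items below, so that $I_t\cap I_{t'}=\emptyset$ whenever $t\ne t'$ have a common neighbour. As $T$ has bounded degree, we can arrange that their union has size $O(n)=O(\eps c)$. Indices outside this union are \emph{ordinary}, and so are their seats and bundles. Each item of role $t$ with tail $a$ is placed in its own bundle $(a,t,i)$ with $i\in I_t$.

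We start one \emph{copy} on each seat of type $s_0$, and process $T'$ as in Subsection~\ref{sub:parts}. When we reach a block $\lambda$, we carry out four steps.

\emph{Step 1.} By Lemma~\ref{lem:round}(a), distribute $J_\lambda$ among the $\Omega(w_\lambda)$ roles of $\lambda$ that are not top roles. Each role gets $O(n)$ edges at each tail and at each head, and we spread them evenly over the ports. These edges become further items and are placed in bundles as above. Each port still meets $O(1)$ items of each role.

\emph{Step 2.} Fill the bundles of the roles of $\lambda$ with the edges of $R_\lambda$. A bundle of role $t$ gets $d_t-1$ hub edges if it holds an item, and $d_t$ otherwise. By \eqref{eq:spare}, this uses exactly the edges of $R_\lambda$.

\emph{Step 3.} Go through the roles $t\ne t^*$ of $\lambda$ in order. By Lemma~\ref{lem:switches}(iv), choose one edge of each switch in $\Sigma_t$ so that the number of edges of role $t$ at every port is divisible by $d_t$. The other edge goes to the next role. Then apply Lemma~\ref{lem:round}(a) to the multigraph between bundles and ports. It \emph{assigns} the $d_t$ edges of each bundle to its $d_t$ seats, one to each, so that at every port equally many edges are assigned to each type. The single edge of a bundle of $t^*$, once it is known, is assigned to the only seat of that bundle.

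\emph{Step 4.} Go through the roles $t$ of $\lambda$ from the top down, and through the children $s$ of each $t$. At every port, consider the edges of role $t$, and match those assigned to the parent of $t$ with those assigned to $s$. If $e$ is matched with $e'$, the copy on the seat to which $e$ is assigned \emph{takes} the seat to which $e'$ is assigned. We call this the \emph{move} $(t,s)$.

At the end, each seat belongs to one copy, and each copy has one seat of each type. A copy maps $s\in A$ to the vertex of its seat of type $s$, and maps $t\in B$ to the common head of its edges of role $t$. This is a homomorphism from $T$ to $G$, and every edge of $G$ is used exactly once. It remains to make these homomorphisms injective.

While $\lambda$ is processed, the first ports of the hubs in $U_\lambda$ are called \emph{large}, and all other ports are \emph{small}. The roles of $\lambda$ have only item edges at small ports.

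\subsection{Reserved vertices}

A seat is a \emph{sender} if some bundle below it holds an item. By the choice of the sets $I_t$, there is only one such bundle, say of role $t$. Consider the bundles of role $t$ whose items share a port with this item. Their $s$-seats, for the children $s$ of $t$, are the \emph{followers} of the sender. A follower has its index in $I_t$, so it is not a sender. Each sender has $O(1)$ followers, and each seat follows $O(1)$ senders. A copy that passes through a small port goes from a sender to its followers.

The \emph{core} of a seat at $a$ consists of $a$ and the heads of all edges placed so far in the bundles below it. Here both edges of a switch always count. The \emph{envelope} $\env(\sigma)$ is the union of the cores of $\sigma$ and its followers. It has size $O(1)$.

Each copy $x$ keeps a set $S_x$ of \emph{reserved} vertices. Initially this is the envelope of its first seat. When $x$ takes a seat at a large port, the envelope of that seat is added to $S_x$. After Step~2 for a block, the envelope of the top seat of $x$ in that block, which may have grown, is added to $S_x$. Nothing else is added.

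A seat $\sigma$ \emph{watches} a pair $(a,\kappa)$ if $\kappa$ is a pending part, and $\sigma$ or one of its followers lies at $a$ and has its type in $\kappa$. We say that $\sigma$ \emph{fits} $x$ if
\[
\env(\sigma)\cap S_x=\emptyset\qquad\text{and}\qquad|S_x\cap N^+_\kappa(a)|\le\gamma\alpha_\kappa\ \text{ for each pair $(a,\kappa)$ watched by $\sigma$.}
\]

For a role $t$ and a port $P$, consider the bundles $(a,t,i)$ whose items meet $P$. The \emph{crowd} of $(t,P)$ consists of the following vertices and bundles. Its vertices are the vertex of $P$ and the tails $a$. Its bundles are the bundles $(a,t',i)$ such that $t'=t$ or $t'$ has a common neighbour with $t$. Each crowd has size $O(1)$, each bundle lies in $O(1)$ crowds, and ordinary bundles lie in none. Top roles get no items in Step~1. Therefore all crowds that contain a bundle of $\lambda$ are known before Step~2 for $\lambda$.

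Finally, when we reach $\lambda$, the copy on a top seat of $\lambda$ \emph{guards} the bundles below this seat and below its followers. These bundles belong to roles of $\lambda$, since a vertex of odd depth in $T'$ is never the top of a part. Each bundle has $O(1)$ guards.

The rules are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item In Step~2, the head of a hub edge is not a vertex of any crowd that contains its bundle. Hub edges in distinct bundles of $\lambda$ that lie in a common crowd have distinct heads.
\item In Step~2, the head of a hub edge in a bundle guarded by $x$ is not in $S_x$.
\item In Step~4, a seat taken at a large port fits the copy that takes it.
\end{enumerate}

\begin{lemma}\label{lem:injective}
If the rules are obeyed, then every copy is injective. Moreover, (R1) implies that a seat which can be taken at a large port of $b$ does not have $b$ in its envelope.
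\end{lemma}

\begin{proof}
Fix a copy $x$. Let $\sigma$ be its first seat, or a seat that it takes at a large port, and let $s$ be the type of $\sigma$. Let $V_\sigma$ consist of $s$ and its children. If the edge of $x$ in a child role $t$ ends at a small port, add the children and grandchildren of $t$ to $V_\sigma$. Since followers are not senders, the sets $V_\sigma$ partition $V(T)$.

The image of a vertex of $V_\sigma$ is reserved either when $\sigma$ is taken, or later, as the head of a hub edge in a bundle guarded by $x$. By (R2) and (R3), it was not in $S_x$ just before. So two vertices with the same image are reserved at the same moment, and hence lie in the same set $V_\sigma$.

If no small port is involved, the images of $V_\sigma$ are the vertex of $\sigma$ and the heads of distinct edges leaving it. These are distinct because $G$ is simple. Suppose that the edge of role $t$ ends at a small port $P$. The images of $s$, of $t$ and of the children of $t$ are distinct vertices of the crowd of $(t,P)$, again because $G$ is simple. All other images are heads of hub edges in distinct bundles of this crowd. By (R1), they are not vertices of the crowd, and those reserved at the same moment are distinct. Thus $x$ is injective.

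For the second statement, let $\sigma$ lie at $a$. The edge $ab$ through which $\sigma$ is taken is not in a bundle below $\sigma$, so $b$ is not in the core of $\sigma$. If $\sigma$ is a sender, then $ab$ is a hub edge, and its bundle lies in the crowds of the item below $\sigma$. The cores of the followers consist of vertices of these crowds and of heads of hub edges in other bundles of these crowds. So they avoid $b$, by (R1).
\end{proof}

\begin{lemma}\label{lem:load}
While a part $\mu$ is processed, each set $S_x$ gains $O(w_\mu)$ vertices, and each vertex is added to $O(\beta_\mu)$ sets $S_x$. In particular, $|S_x|=O(m)$ at all times, and each vertex lies in $O(D)$ sets $S_x$.
\end{lemma}

\begin{proof}
The envelopes that are added involve seats of $O(w_\mu)$ types, which gives the first bound. Among the seats of one type, a vertex $v$ lies in $O(c)$ cores as the vertex of the seat or as the head of an item edge. In addition, $v$ is the head of $O(\beta_\mu)$ edges of $R_\mu$, each of which contributes to one core. Each core is part of $O(1)$ envelopes, and each envelope is added at most twice. The second bound follows, since $cw_\mu=O(\beta_\mu)$.
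\end{proof}

\subsection{Dividing the parts}

For a part $\nu$ and $b\in U_\nu$, let $Q(b,\nu)$ be the set of ordinary top seats of $\nu$ at the vertices of $N^-_\nu(b)$. A seat is \emph{marked by $v$} if it belongs to a copy $x$ with $v\in S_x$. Besides the rules, our moves will have the following property.
\begin{itemize}
\item[$(*)$] Suppose that a move fills the top seats of a pending part $\kappa$. For every $b\in U_\kappa$ and $v\in V$, only $O(\beta_\kappa)$ seats of $Q(b,\kappa)$ are taken by copies that had reserved $v$ before the move.
\end{itemize}

\begin{lemma}\label{lem:invariants}
As long as the rules and $(*)$ have been obeyed, the divisions can be chosen so that the following hold whenever a part $\nu$ is reached. Here $x$ is any copy, $b\in U_\nu$ and $v\in V$.
\begin{enumerate}[label=(P\arabic*)]
\item $|S_x\cap N^-_\nu(b)|=O(\eps\beta_\nu)$.
\item $\sum_{a\in N^-_\nu(b)}|S_x\cap N^+_\kappa(a)|=O(\eps\beta_\nu\alpha_\kappa)$, if $\kappa=\nu$ or $\kappa$ is pending.
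\item $|N^-_\nu(b)\cap N^-_\kappa(b')|=O(p_\kappa\beta_\nu)$, if $\kappa$ is pending and $b'\in U_\kappa$.
\item $|S_x\cap N^+_\nu(a)|=O(\gamma\alpha_\nu)$, if the top seat of $x$ in $\nu$, or a follower of it, lies at $a$.
\item At most $O(\eps c\beta_\nu)$ seats of $Q(b,\nu)$ are marked by $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start, each $S_x$ has size $O(1)$ and each vertex is reserved $O(c)$ times, so all statements hold for $T'$. We name the tests for Lemma~\ref{lem:divide} as we need them. By Lemma~\ref{lem:load}, only $D^{O(1)}$ sets $S_x$ contain a vertex within distance two of a given vertex. So only $D^{O(1)}$ of the tests are nontrivial at each vertex. The errors $\xi$ add up to $O(\xi\log m)$ along any chain of parts, and we ignore them.

\emph{(P1), and (P2) for $\kappa=\nu$.} At each division, test the current sets $S_x$ and their indicator functions in \eqref{eq:c} and \eqref{eq:b}. This preserves the two sums, normalised by $\beta_\nu$ and $\beta_\nu\alpha_\nu$. The part $\mu_1$ is reached immediately after the division of $\mu$. Before $\mu_2$ is reached, $S_x$ gains $O(w_\mu)$ vertices. This increases the normalised quantity in (P1) by
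\[
O(w_\mu/\beta_\mu)=O\bigl(\eps(w_\mu/m)^{99/100}\bigr).
\]
By (H2), each new vertex other than $b$ adds $O(p_\mu\beta_\mu)$ to the sum in (P2). The vertex $b$ adds $O(\beta_\mu)$, which is less than $\xi\beta_\mu\alpha_\mu$. Apart from this error, the normalised sum therefore increases by
\[
O(w_\mu p_\mu/\alpha_\mu)=O\bigl(\eps(w_\mu/m)^{1/100}\bigr).
\]
Along a chain of parts, both increments form geometric series with sum $O(\eps)$.

\emph{(P2) for pending $\kappa$.} Let $\kappa=\mu_2$, so that $\nu$ lies in $\mu_1$. Let $S$ be the value of $S_x$ when $\mu$ is divided, and put $f(a)=|S\cap N^+_\kappa(a)|/\alpha_\kappa$. By \eqref{eq:c} and the previous case, the sum of $f$ over $N^-_{\mu_1}(b)$ is $O(\eps\beta_{\mu_1})$. Testing $f$ in \eqref{eq:b} passes this bound on to the parts inside $\mu_1$. Replacing $S$ by the current set $S_x$ increases each value of $f$ by $O(w_\mu/\alpha_\kappa)=O(\eps)$.

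\emph{(P3).} Again let $\kappa=\mu_2$. If $b=b'$, the intersection is empty, since $R_\nu$ and $R_\kappa$ are disjoint. Otherwise, test the indicator function of $N^-_\mu(b')$ in \eqref{eq:b}, at the division of $\mu$ and at all divisions inside $\mu_1$. By (H2), its normalised sum is $O(p_\mu)=O(p_\kappa)$.

\emph{(P4) and (P5).} Suppose first that $\nu=\mu_2$. The top seat of $x$ was taken at a large port, or it follows a sender that was. The type of such a sender has odd depth in $T'$, so in both cases this happened while $\nu$ was pending. The seat in question watched $(a,\nu)$. Since then, $S_x$ has gained $O(w_\mu)=O(\eps\alpha_\nu)$ vertices, so (R3) gives (P4). By $(*)$ and Lemma~\ref{lem:load}, only $O(\beta_\nu)$ seats of $Q(b,\nu)$ are marked by $v$. This gives (P5), since $\eps c\ge1$.

Every other part is obtained from $T'$ or from a second part by repeatedly taking first parts. During these divisions the top seats and the sets $S_x$ do not change. So (P4) is preserved by \eqref{eq:a}. Also (P5) is preserved by \eqref{eq:b}, applied to the number of ordinary top seats at $a$ marked by $v$, divided by $c$.
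\end{proof}

\subsection{Filling the bundles}

Fix a block $\lambda$ that satisfies (P1)--(P5). We omit the subscript $\lambda$, and put $M=\beta/w$. Since $w\le D^{1/10}$, \eqref{eq:sizes} gives
\begin{equation}\label{eq:large}
\eps Mp/w=\Omega(\eps D^{0.78}).
\end{equation}
For a role $t$ of $\lambda$ and $b\in U$, a \emph{$t$-edge at $b$} is a hub edge with head $b$ in a bundle of role $t$. It is \emph{ordinary} if its bundle is. If $s$ is the parent of $t$, let $Q(b,t)$ be the set of $s$-seats of the ordinary $t$-edges at $b$.

\begin{lemma}\label{lem:fill}
Step~2 can be carried out according to (R1) and (R2) so that the following hold for all roles $t$ of $\lambda$ and all $b\in U$. Reserved sets and marks refer to the moment when $\lambda$ is reached, and envelopes to the end of Step~2.
\begin{enumerate}[label=(B\arabic*)]
\item There are $\Theta(M)$ $t$-edges at $b$, and only $O(\eps M)$ of them are not ordinary.
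\item Let $x$ be a copy and $s$ a child of $t$. Only $O(\gamma M)$ ordinary $t$-edges at $b$ have an $s$-seat whose envelope meets $S_x$, or which watches a pair $(a,\kappa)$ with $|S_x\cap N^+_\kappa(a)|>\gamma\alpha_\kappa/2$.
\item Let $v\ne b$, and let $s$ be a neighbour of $t$. Only $O(\eps M/w)$ $t$-edges at $b$ have $v$ in the envelope of their $s$-seat.
\item Let $s$ be a child of $t$. If $s\in\lambda$, $t'$ is a child of $s$ and $b'\in U$, then only $O(\eps Mp/w)$ $t$-edges at $b$ have their $s$-seat in $Q(b',t')$. If $s$ is the top of a pending part $\kappa$ and $b'\in U_\kappa$, then only $O(p_\kappa M)$ have it in $Q(b',\kappa)$.
\item If $t$ is a top role and $v\in V$, then only $O(\eps M)$ seats of $Q(b,t)$ are marked by $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each bundle shares a crowd with $O(1)$ others, and this bound does not depend on $\Gamma$. Take $\Gamma$ larger than this bound. Colour the bundles of $\lambda$ that are not ordinary with $\Gamma$ colours, so that bundles in a common crowd get different colours. A hub edge is \emph{allowed} in a bundle if its head lies outside $S_x$ for every guard $x$ and outside the crowds containing the bundle, and has the colour of the bundle if the bundle is coloured. Using only allowed edges ensures (R1) and (R2).

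We fill the bundles independently at different tails $a$, in three stages. First come the ordinary bundles of the top roles, and second the bundles that are not ordinary. In these two stages we fill one place at a time with a uniformly random unused allowed edge. They involve $O(c+nw)=O(\eps\alpha)$ places. By (H1) and (P4), there are always $\Omega(\alpha)$ edges to choose from. In the third stage we put the remaining $\Omega(\alpha)$ edges into the remaining places uniformly at random; there is no restriction on these places.

Thus a given place receives a given edge with probability $O(1/\alpha)$, and two given places receive two given edges with probability $O(1/\alpha^2)$. In particular, a given edge gets role $t$ with probability $O(c/\alpha)=O(1/w)$. We now estimate the mean of each count.

\emph{(B1).} The upper bounds follow from (H2) and $n=O(\eps c)$. An edge is unused after the first two stages with probability at least $1/2$. If $t$ is not a top role, the edge then gets role $t$ with probability $\Omega(1/w)$. If $t$ is a top role, then by (P5) there are $\Omega(c\beta)$ seats in $Q(b,\lambda)$ that are not marked by $b$. Below each of them, the bundle of role $t$ receives an edge with head $b$ with probability $\Omega(1/\alpha)$. In both cases the mean is $\Omega(M)$.

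\emph{(B2).} An ordinary seat has no followers. By (P1), the edges whose tails lie in $S_x$ contribute $O(\eps M)$. Next consider the edges $ab$ for which a bundle below the $s$-seat has a head in $S_x$. By (P2), they contribute
\[
O(c/\alpha^2)\sum_{a\in N^-(b)}|S_x\cap N^+(a)|=O(\eps M).
\]
Finally, if $s$ lies in a pending part $\kappa$, then by (P2) only $O(\eps\beta/\gamma)$ vertices $a\in N^-(b)$ satisfy $|S_x\cap N^+_\kappa(a)|>\gamma\alpha_\kappa/2$. They contribute $O(\gamma M)$.

\emph{(B3).} At most one edge at $b$ has tail $v$. Only $O(n)$ seats of type $s$ have $v$ as the vertex of a follower or as the head of an item edge below them, and these contribute $O(n/\alpha)=O(1)$. In the remaining case, $v$ is the head of a hub edge in one of $O(1)$ bundles determined by the bundle of the $t$-edge. This contributes $O(\beta c/\alpha^2)=O(M/\alpha)=O(\eps M/w)$.

\emph{(B4).} In the first case the count is zero if $b'=b$, because an edge lies in only one bundle. Otherwise, by (H2), its mean is $O(p\beta c/\alpha^2)=O(\eps Mp/w)$. In the second case the mean is $O(p_\kappa\beta/w)$ by (P3).

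\emph{(B5).} By (P5), the mean is $O(\eps c\beta/\alpha)=O(\eps M)$.

Each count is determined by the choices at the vertices of $N^-(b)$ and, in (B3), of $N^-(v)$. Changing the choice at one vertex $a$ changes a count by $O(1)$. Indeed, it affects the term of the edge $ab$, and in (B3) it also moves the edge $av$, which contributes to $O(1)$ envelopes. So a deviation of more than $O(\sqrt D\log D)$ is unlikely. By \eqref{eq:large}, this is much smaller than all the bounds in the lemma. By Lemma~\ref{lem:load}, only $D^{O(1)}$ counts are nontrivial for each $b$. The Local Lemma completes the proof.
\end{proof}

\subsection{Moving the copies}

\begin{lemma}\label{lem:move}
After Step~2 as in Lemma~\ref{lem:fill}, and any choices in Step~3, Step~4 can be carried out according to (R3) and $(*)$.
\end{lemma}

\begin{proof}
In each move, we shall ensure the following for all roles $t'$ of $\lambda$, all $b'\in U$ and all $v\in V$.
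\begin{enumerate}[label=(M\arabic*)]
\item If the move fills the seats of $Q(b',t')$, then only $O(\eps M)$ of them are taken by copies that had reserved $v$ before the move.
\item If these seats were filled before the move, then only $O(\eps M/w)$ of their copies add $v$ to their reserved sets in the move.
\end{enumerate}
Suppose that this has been done in all moves so far, and consider the move $(t,s)$. We claim that
\begin{equation}\label{eq:marks}
\text{for $b\in U$ and $v\ne b$, only $O(\eps M)$ seats of $Q(b,t)$ are marked by $v$.}
\end{equation}
If $t$ is not a top role, (M1) bounds the number of copies that reserved $v$ before taking their seat in $Q(b,t)$. If $t$ is a top role, (B5) bounds the number that reserved $v$ before $\lambda$ was reached. By (B3), only $O(\eps M/w)$ copies get $v$ from the envelope of their seat in $Q(b,t)$. By (M2), each of the $O(w)$ later moves adds $O(\eps M/w)$ more. This proves \eqref{eq:marks}.

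At small ports we match arbitrarily. At the large port of $b$, let $H_b$ be the bipartite graph between the arriving copies and the available seats of type $s$, in which a seat is adjacent to the copies that it fits. The edges of role $t$ at this port are the $t$-edges at $b$ and $O(1)$ item edges. By (B1) and Step~3, the two classes of $H_b$ have the same size $\Theta(M)$. We show that each vertex of $H_b$ has $O(\gamma M)$ non-neighbours in the other class. Recall from Lemma~\ref{lem:injective} that no available seat has $b$ in its envelope.

Take a copy $x$. By (B1), all but $O(\eps M)$ of the available seats are ordinary. Of these, we exclude the $O(\gamma M)$ seats counted in (B2). Since $\lambda$ was reached, $S_x$ has gained $O(w)$ vertices, and by (B3) each of them excludes $O(\eps M/w)$ further seats. For every pending part $\kappa$ we have $w=O(w_\kappa)=O(\eps\alpha_\kappa)$, so these new vertices number fewer than $\gamma\alpha_\kappa/2$. Hence all the remaining seats fit $x$.

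Now take an available seat $\sigma$. All but $O(\eps M)$ of the arriving copies come from seats in $Q(b,t)$. By \eqref{eq:marks}, only $O(\eps M)$ of these have reserved a vertex of $\env(\sigma)$. Let $(a,\kappa)$ be one of the $O(1)$ pairs watched by $\sigma$. Sum \eqref{eq:marks} over $v\in N^+_\kappa(a)\setminus\{b\}$, and allow $O(M)$ for $v=b$. This shows that the number of copies $x$ on $Q(b,t)$ with $|S_x\cap N^+_\kappa(a)|>\gamma\alpha_\kappa$ is at most
\[
\frac{O(\eps M\alpha_\kappa)+O(M)}{\gamma\alpha_\kappa}=O(\gamma M).
\]

Since $\gamma$ is small, Lemma~\ref{lem:matching} applies to the graphs $H_b$, with $M_0=\Omega(M)$ and $j=\lceil\log^2D\rceil$. Choose their perfect matchings at random. Then (R3) holds. For any set $W$ of pairs $(x,\sigma)$, it is unlikely that more than $O(|W|/M+\log^2D)$ of them are matched. We use this for two kinds of sets.

First, let $Q$ be a set $Q(b',t')$ or $Q(b',\kappa)$ whose seats have type $s$, and let $v\in V$. The seats of $Q$ are ordinary, so they are all taken at large ports. Let $W$ consist of the edges $(x,\sigma)$ of the graphs $H_b$ with $v\in S_x$ and $\sigma\in Q$. By Lemma~\ref{lem:load}, there are $O(D)$ such copies $x$, and each lies in at most one graph $H_b$. By (B4), we get
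\[
|W|/M=O(\eps Dp/w)=O(\eps M)\qquad\text{or}\qquad|W|/M=O(Dp_\kappa)=O(\beta_\kappa),
\]
respectively. These are the bounds in (M1) and $(*)$.

Second, let $Q(b',t')$ be already filled, and let $W$ consist of the edges $(x,\sigma)$ such that $x$ has a seat in $Q(b',t')$ and $v\in\env(\sigma)$. There are $O(M)$ such copies $x$, so (B3) gives $|W|/M=O(\eps M/w)$. This is the bound in (M2). In all cases the term $\log^2D$ is negligible, by \eqref{eq:large}.

Each set $W$ involves $O(D)$ of the graphs $H_b$. Conversely, $H_b$ has $O(D)$ copies and seats. Each copy has $O(m)$ reserved vertices and $O(m)$ seats, each seat lies in $O(D)$ of the sets $Q$, and each envelope has size $O(1)$. So $H_b$ meets $D^{O(1)}$ of the sets $W$. By the Local Lemma, there are matchings for which all the bounds hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:switches}, and process $T'$. Divide each part that is not a block according to Lemma~\ref{lem:invariants}, and treat each block according to Lemmas~\ref{lem:fill} and~\ref{lem:move}.

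The implied constants do not grow during this process. The constant in $(*)$ is used only to prove (P5). In turn, (P5) affects $(*)$ only through error terms of relative size $O(\gamma)$, in the lower bound of (B1) and in the degrees of the graphs $H_b$. These terms are absorbed by the choice of $C$.

Thus the process runs to the end and obeys the rules. By Lemma~\ref{lem:injective}, all the copies are isomorphic to $T$. Together with the copies deleted in Lemma~\ref{lem:switches}, they form a $T$-decomposition of $G$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We made no attempt to optimise $C$. The edge-connectivity of $G$ is used only in Lemma~\ref{lem:switches}, which settles all questions of divisibility. It would be interesting to dispense with it for regular graphs of degree $2Cm$, and so obtain Conjecture~\ref{conj:GH} up to a constant factor for all trees of bounded degree.

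The bound on the degrees of $T$ keeps envelopes small. A copy may have reserved a constant proportion of the vertices near a hub, and it must still avoid a whole envelope. The bound on the degrees of $G$ gives the local dependence in our random choices. More importantly, it gives Lemma~\ref{lem:load}: a vertex of much larger degree could lie in most of the copies that arrive at a hub. Both bounds are essential to our argument, but we know of no example in which they are needed. The main remaining question is whether $k_T=O(m)$ for every tree $T$.

\end{document}
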